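# Exact entanglement entropies of Luttinger liquids with an arbitrary smooth profile K(x)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate analytically the ground-state entanglement entropies of a Luttinger liquid on a segment, for any smooth positive profile $K(x)$ of the Luttinger parameter. Such a liquid is not conformally invariant, and its entropies have so far been obtained by diagonalizing a discretized Hamiltonian numerically. We prove that their difference from the homogeneous entropies has a continuum limit, and we express that limit through a determinant built from the phonon modes and an explicit kernel. The formula gives the von Neumann entropy and all Rényi entropies of an interval at the edge. It also gives the integer Rényi entropies of an interval in the bulk, compactification included. For an infinite family of profiles the determinant is finite, and in the simplest case the second Rényi entropy is an elementary function.

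## I. Introduction

The low-energy physics of many gapless one-dimensional systems is that of a compact free boson, characterized by a sound velocity $v$ and a Luttinger parameter $K$. When both are constant, conformal field theory determines the entanglement. On the segment $[0,\pi]$ with UV cutoff $\ell$, the Rényi entropy $S_\alpha=(1-\alpha)^{-1}\log{\rm Tr}\,\hat\rho_I^\alpha$ of $I=[0,x]$ is [1]

$$S^0_\alpha(0,x)\simeq\frac{1+1/\alpha}{12}\log\frac{2\sin x}{\ell}+{\rm const}.\tag{1}$$

In a trap, $v$ and $K$ depend on position. A change of coordinate removes $v(x)$ [2], but $K(x)$ breaks conformal invariance [3]. Bastianello, Dubail and Stéphan [4] treated this case by putting the field theory on a grid and evaluating its entropies numerically, using the work of Bastianello [5] for intervals in the bulk. They found good agreement with the XXZ chain, and considered closed formulas to be out of reach.

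Exact results exist for a sharp step in $K$ [6], and much progress has since been made at constant $K$ [7–9]. For smooth $K(x)$, correlations and dynamics have been analysed [10, 11], and inverse spectral methods have been applied to wave transfer [12]. For inhomogeneous oscillator chains the leading term of the entropy has been extracted [13]. To our knowledge, no formula is available for the finite part of the entropy, which carries the dependence on $K(x)$.

This paper provides one. For the von Neumann entropy it takes the form

$$\lim_{\ell\to0}\left[S_1(0,x)-S_1^0(0,x)\right]=\frac\pi2\int_0^\infty\frac{\log\Delta_s(x)}{\cosh^2\pi s}\,ds,\tag{2}$$

with $\Delta_s$ given in Eq. (13). The formula is not perturbative in the variation of $K$.

The main observation is that the Gelfand–Levitan transformation operator [14, 15], which relates the modes of the inhomogeneous liquid to sine waves, preserves every interval $[0,x]$. It therefore reduces the problem to a homogeneous one with modified frequencies and weights. Our other tools are also classical: the correlation matrix method [16], twisted determinants [17], and the Riemann–Hilbert solution of dual series equations [18]. The prefactor in Eq. (13) corresponds to Dyson's determinant formula for the potential [19].

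Section II states the general formulas and derives the one for an interval at the edge. Section III gives closed-form examples, and Sec. IV concludes. The technical steps are proved in the Appendices.

## II. Exact entropies of the inhomogeneous free boson

### A. Hamiltonian and spectral data

We use the coordinate in which $v$ is constant, scaled so that $x\in[0,\pi]$. Then

$$\hat H=\frac1{2\pi}\int_0^\pi dx\left[K(x)(\pi\hat\Pi)^2+\frac{(\partial_x\hat\phi)^2}{K(x)}\right],$$

with $\hat\phi\equiv\hat\phi+\pi$ and Dirichlet boundary conditions. **Our only assumption is that $K$ is smooth and strictly positive on $[0,\pi]$.**

The entropies are defined by the discretization of Ref. [4], which we normalize as

$$\hat H^{(\ell)}=\frac{\pi}{2\ell}\sum_{j=1}^MK_j\hat\Pi_j^2+\frac1{\pi\ell}\sum_{j=1}^{M+1}\frac{(\hat\phi_j-\hat\phi_{j-1})^2}{K_j+K_{j-1}}.\tag{3}$$

Here $\ell=\pi/(M+1)$, $K_j=K(j\ell)$, $[\hat\phi_j,\hat\Pi_k]=i\delta_{jk}$ and $\hat\phi_0=\hat\phi_{M+1}=0$. A superscript $0$ refers to $K\equiv1$, as does the subscript $0$ on $\mathcal L$, $\Omega$ and $R$ below.

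The canonical rescaling $\hat\phi=\sqrt{\pi K}\,\hat\psi$ gives $\hat H=\frac12\int(\hat p^2+\hat\psi\mathcal L\hat\psi)$, where

$$\mathcal L=-\partial_x^2+V,\qquad V=\sqrt K\,\big(1/\sqrt K\big)''.\tag{4}$$

Let $\psi_n$, $n\ge1$, be the real normalized eigenfunctions of $\mathcal L$, with eigenvalues $\omega_n^2$. We define

$$c_n=\frac{\pi\,\psi_n'(0)^2}{2\omega_n},\qquad U(x)=\int_0^x(x-y)V(y)\,dy.\tag{5}$$

In the homogeneous liquid $\omega_n=c_n=n$. In general, with $\bar V$ the mean of $V$, one has [15]

$$\omega_n=n+\frac{\bar V}{2n}+O(n^{-2}),\qquad c_n=n+O(n^{-1}).\tag{6}$$

### B. A generating function for the entropies

On the lattice, set $\Omega=\mathcal L^{1/2}$, and let a subscript $I$ denote restriction to the sites in $I$. Write the eigenvalues of $(\Omega^{-1})_I\Omega_I$ as $\coth^2(\lambda_k/2)$. The Gaussian entropy is [16]

$$\frac1{\alpha-1}\sum_k\log\frac{1-e^{-\alpha\lambda_k}}{(1-e^{-\lambda_k})^\alpha}.$$

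It equals $S_\alpha$ when $I$ touches the edge, because compactification then plays no role [4].

On pairs of functions $(f,g)$ supported in $I$, consider the quadratic forms

$$\Gamma=\langle f,\Omega^{-1}f\rangle+\langle g,\Omega g\rangle,\qquad\sigma=\langle f,g\rangle+\langle g,f\rangle,\qquad B_s=\cosh(\pi s)\,\Gamma+\sinh(\pi s)\,\sigma.\tag{7}$$

On the lattice, $\langle f,g\rangle=\ell\sum_j\bar f_jg_j$. We always take $|{\rm Im}\,s|<1/2$. Since $\Gamma\pm\sigma=\|\Omega^{-1/2}f\pm\Omega^{1/2}g\|^2\ge0$, the form $B_s$ is coercive:

$${\rm Re}\,B_s\ge e^{-\pi|{\rm Re}\,s|}\cos(\pi\,{\rm Im}\,s)\,\Gamma.\tag{8}$$

Its determinant is

$$D_s=\det\left[\cosh^2(\pi s)\,(\Omega^{-1})_I\Omega_I-\sinh^2(\pi s)\right]=\prod_k\frac{\cosh\lambda_k+\cosh2\pi s}{\cosh\lambda_k-1}.\tag{9}$$

The Gaussian entropy equals $\mathcal R_\alpha[\log D]$ (Appendix A; compare Ref. [17]), where

$$\mathcal R_\alpha[h]=\frac1{\alpha-1}\left[\;{\sum_{0<k\le\alpha/2}}^{\!\!\!\prime}\;h_{i(1/2-k/\alpha)}-\int_0^\infty\frac{\alpha\sin(\pi\alpha)\,h_s\,ds}{\cosh2\pi\alpha s-\cos\pi\alpha}\right].\tag{10}$$

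The prime gives weight $1/2$ to a term with $k=\alpha/2$. The integral is absent for integer $\alpha\ge2$, and $\mathcal R_1[h]=\frac\pi2\int_0^\infty h_s\,ds/\cosh^2\pi s$.

### C. Interval at the edge

Fix $0<x<\pi$ and define

$$\mathcal P_s(\omega)=\frac{\cosh\pi s}{\pi}\int_{-x}^xe^{i(\omega+1/2)y}\,w(y)\,dy,\qquad w(y)=\Big(2\sin\frac{x+y}2\Big)^{-\frac12+is}\Big(2\sin\frac{x-y}2\Big)^{-\frac12-is}.\tag{11}$$

At $s=0$ this is the Legendre function $P_\omega(\cos x)$. Our kernel, which does not depend on $K$, is

$$A_s(\omega,\omega')=\frac{\mathcal P_s(\omega-1)\mathcal P_s(\omega')-\mathcal P_s(\omega)\mathcal P_s(\omega'-1)}{2\cosh(\pi s)\,(\omega-\omega')},\tag{12}$$

extended to the diagonal by continuity.

Put $m_\pm=e^{\pm\pi s}$. For each $n\le N$ and each sign, take two nodes $\nu_j$ with weights $\mu_j$:

$$(\nu_j,\mu_j)=(\pm\omega_n,\;c_nm_\pm)\qquad\text{and}\qquad(\nu_j,\mu_j)=(\pm n,\;-n\,m_\pm).$$

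**Result 1.** *For $I=[0,x]$, the limit $\Delta_s(x)=\lim_{\ell\to0}D_s/D_s^0$ exists and equals*

$$\boxed{\;\Delta_s(x)=e^{U(x)}\lim_{N\to\infty}\det\big[\delta_{ij}+A_s(\nu_i,\nu_j)\mu_j\big]_{i,j=1}^{4N}\;}\tag{13}$$

*The truncation error is $O(1/N)$, locally uniformly in $s$. For every $\alpha>0$,*

$$\lim_{\ell\to0}\left[S_\alpha(0,x)-S_\alpha^0(0,x)\right]=\mathcal R_\alpha[\log\Delta(x)].\tag{14}$$

In particular, the cutoff term of the model (3) is the same for every profile.

*Derivation.* In the continuum, let $\mathcal H^r$ be the space with norm $\|\Omega_0^rf\|$. Let $\mathcal H=\mathcal H^{-1/2}\oplus\mathcal H^{1/2}$, whose scalar product is $\Gamma^0$. We use this product to identify forms with operators and to define adjoints. The pairs supported in $I$ form a subspace $\mathcal H_I$, and we write $\mathcal H_x=\mathcal H_{[0,x]}$.

Appendix B shows that, for any interval,

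$$\lim_{\ell\to0}D_s/D_s^0={\det}_{\mathcal H_I}\big[(B_s^0)^{-1}B_s\big].\tag{15}$$

It also shows that the limit commutes with $\mathcal R_\alpha$ for $I=[0,x]$, which proves Eq. (14).

To evaluate Eq. (15), let $u(y,\omega)$ solve $\mathcal Lu=\omega^2u$ with $u(0)=0$ and $u'(0)=1$, and put

$$F(\omega)=\int_0^x[f(y)+\omega g(y)]\,u(y,\omega)\,dy.\tag{16}$$

Since $\psi_n=\psi_n'(0)\,u(\cdot,\omega_n)$, expanding Eq. (7) in modes gives

$$B_s=\frac1\pi\sum_{n\ge1}\sum_\pm c_n\,m_\pm\,|F(\pm\omega_n)|^2.\tag{17}$$

The Gelfand–Levitan representation [14, 15] states that

$$u(y,\omega)=\frac{\sin\omega y}{\omega}+\int_0^y\mathsf k(y,t)\frac{\sin\omega t}{\omega}\,dt,\qquad\mathsf k(y,0)=0,\qquad\mathsf k(y,y)=\frac12\int_0^yV,\tag{18}$$

with $\mathsf k$ smooth and independent of $\omega$. The operator

$$(Tf)(t)=f(t)+\int_t^\pi\mathsf k(y,t)f(y)\,dy$$

preserves support in $[0,x]$, and $F$ is the *homogeneous* transform of $(Tf,Tg)$. Hence $B_s=T^\dagger\tilde B_sT$, where $\tilde B_s$ is the form (17) with $u$ replaced by $\sin(\omega y)/\omega$ in Eq. (16).

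The forms $\tilde B_s$ and $B_s^0$ differ only in their nodes and weights:

$$\pi(\tilde B_s-B_s^0)=\lim_{N\to\infty}\sum_{j=1}^{4N}\mu_j|F(\nu_j)|^2.\tag{19}$$

Appendix C proves that this limit holds in trace norm, with error $O(1/N)$. It also proves that

$$\det(\tilde B_s^{-1}T^\dagger\tilde B_sT)=e^{U(x)}.\tag{20}$$

Finally, let $e_\omega\in\mathcal H_x$ represent evaluation of the homogeneous transform at $\omega$. Appendix D proves that

$$\langle e_\omega,(\pi B_s^0)^{-1}e_{\omega'}\rangle_{\mathcal H}=A_s(\omega,\omega').\tag{21}$$

The sum in Eq. (19) is the finite-rank operator $\sum_j\mu_j|e_{\nu_j}\rangle\langle e_{\nu_j}|$. Thus $\det[(B_s^0)^{-1}\tilde B_s]$ is the limit in Eq. (13). Multiplying by Eq. (20) gives the result.

### D. Interval in the bulk, with compactification

Now let $I=[x_1,x_2]$ with $0<x_1<x_2<\pi$, and let $\chi$ be its indicator. Define

$$\Phi_{jk}=\langle\hat\phi_j\hat\phi_k\rangle,\qquad(\Phi_a)_{jk}=\Phi_{jk}\,e^{2\pi ia(\chi_k-\chi_j)},\qquad\mathcal I_a=\chi^T(\Phi+\Phi_a)^{-1}\chi.$$

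For integer $\alpha\ge2$, the entropy of the compact boson is [4, 5]

$$S_\alpha(x_1,x_2)=\frac1{2(\alpha-1)}\sum_{k=1}^{\alpha-1}\log\det\frac{1+\Phi^{-1}\Phi_{k/\alpha}}2+\frac{\log\Theta_\alpha}{1-\alpha},\tag{22}$$

$$\Theta_\alpha=\frac1{\sqrt\alpha}\prod_{k=1}^{\alpha-1}\frac2{\sqrt{\pi\mathcal I_{k/\alpha}}}\sum_{l\in\mathbb Z^{\alpha-1}}\exp\left[-\frac4\alpha\sum_{k=1}^{\alpha-1}\frac{\big|\sum_jl_je^{2\pi ijk/\alpha}\big|^2}{\mathcal I_{k/\alpha}}\right].$$

To evaluate it we need a $2\times2$ version $\mathsf A_s$ of the kernel. Let

$$Z_{x,s}(z)=(1-ze^{ix})^{-\frac12-is}(1-ze^{-ix})^{-\frac12+is},\qquad Z_{x,s}(0)=1,\tag{23}$$

with a cut on the arc $z=e^{-iy}$, $|y|\le x$. Subscripts $+$ and $-$ denote boundary values from inside and outside the unit circle, viewed as functions of $y$.

Put $Z=z\,Z_{x_2,s}Z_{x_1,-s}$. Given numbers $b_1,b_2$, set $b(y)=b_1$ for $|y|<x_1$ and $b(y)=e^{-\pi s}b_2$ otherwise, and define

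$$Y(z)=Z(z)\left[C+\int_{-x_2}^{x_2}\frac{dy}{2\pi}\,\frac{b(y)\,e^{-i\omega'y}}{Z_+(y)\,(1-ze^{iy})}\right],$$

$$J_1=\mathbb 1_{|y|<x_1}\big(b_2e^{-i\omega'y}-e^{\pi s}Y_+-e^{-\pi s}Y_-\big),\qquad J_2=Y_+-Y_-.$$

The constant $C$ is fixed by $\int J_1=0$. The kernel, again independent of $K$, is given by

$$\sum_{l=1}^2\mathsf A_s(\omega,\omega')_{kl}\,b_l=\frac1{2\pi\omega}\int_{-\pi}^\pi J_k(y)\,e^{i\omega y}dy.\tag{24}$$

We use the same nodes and weights as before, now with

$$m_\pm=\begin{pmatrix}0&\pm1\\\pm1&e^{\pm\pi s}\end{pmatrix}.\tag{25}$$

Let $\Lambda_N=[\delta_{ij}+\mathsf A_s(\nu_i,\nu_j)\mu_j]$, a matrix of size $8N$, and

$$\hat{\mathsf A}_s(\omega,\omega')=\mathsf A_s(\omega,\omega')-\lim_{N\to\infty}\sum_{i,j}\mathsf A_s(\omega,\nu_i)\,\mu_i\,(\Lambda_N^{-1})_{ij}\,\mathsf A_s(\nu_j,\omega').$$

Set $\omega_0=0$, $\omega_{-n}=-\omega_n$, $r_{\pm n}=c_n/\omega_n$ and $r_0=\pi K(0)/\int_0^\pi K$. Let $\beta(\omega)$ be the Fourier transform of any real, even, smooth function supported in $(-x_1,x_1)$, normalized by $\beta(0)=1$.

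**Result 2.** *For integer $\alpha\ge2$,*

$$\lim_{\ell\to0}\left[S_\alpha(x_1,x_2)-S^0_\alpha(x_1,x_2)\right]=\mathcal R_\alpha[\log\Delta(x_1,x_2)]+\frac{\log(\Theta_\alpha/\Theta_\alpha^0)}{1-\alpha},$$

$$\Delta_s(x_1,x_2)=e^{U(x_1)+U(x_2)}\lim_{N\to\infty}\det\Lambda_N.\tag{26}$$

*The theta functions are evaluated at the continuum limits*

$$\mathcal I_a=\frac1{\pi^2K(0)\sin\pi a}\sum_{n,n'\in\mathbb Z}r_nr_{n'}\,\beta(\omega_n)\beta(\omega_{n'})\,\hat{\mathsf A}_{i(a-1/2)}(\omega_n,\omega_{n'})_{22}.\tag{27}$$

The proof is in Appendix E. Together, Results 1 and 2 also give the dependence on $K(x)$ of the $\epsilon$-regularized Rényi entropies studied in Ref. [4].

## III. Profiles with entropies in closed form

### A. Profiles with identical edge entropies

Equation (13) depends on $K$ only through $V$. The general solution of $u''=Vu$ is $K^{-1/2}(a+b\int_0^xK)$. Therefore all entropies of all edge intervals are invariant, in the continuum limit, under

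$$K(x)\longrightarrow\frac{K(x)}{\big(a+b\int_0^xK\big)^2},\tag{28}$$

provided the denominator does not vanish. For example, $K=(a+bx)^{-2}$ obeys the conformal formula (1), however strongly it varies.

### B. Finite determinants

Choose increasing positive frequencies $\omega_n$ and positive weights $c_n$, both equal to $n$ for $n>N$. By the Gelfand–Levitan theorem [14, 15] these are the spectral data of a smooth potential $V$. Since $\mathcal L>0$, the equation $u''=Vu$ has a solution that is positive on $[0,\pi]$, and $K=u^{-2}$ is an admissible profile. For these families, which have $2N$ spectral parameters, Eqs. (13) and (26) are exact at finite $N$.

The simplest choice keeps all frequencies and changes only $c_1$, to $1+\gamma$ with $\gamma>-1$. It gives the known isospectral potential [20]

$$V=-2(\log\tau)'',\qquad\tau(x)=1+\frac\gamma\pi(x-\sin x\cos x).$$

Substitution in Eq. (4) shows that it corresponds to

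$$K(x)=K(0)\left[\frac{\pi+\gamma(x-\sin x\cos x)}{\pi+\gamma(x+\sin x\cos x)}\right]^2.\tag{29}$$

Only the nodes $\pm1$ remain, with weights $\gamma e^{\pm\pi s}$.

To evaluate the kernel there, we use $\mathcal P_s(0)=e^{-sx}$ (Appendix D), the symmetry $\mathcal P_s(-1-\omega)=\mathcal P_{-s}(\omega)$, and the recurrence

$$(\omega+1)\mathcal P_s(\omega+1)+\omega\mathcal P_s(\omega-1)=\big[(2\omega+1)\cos x-2s\sin x\big]\mathcal P_s(\omega).$$

The recurrence follows by integrating the total derivative of $e^{i(\omega+1/2)y}(\cos y-\cos x)\,w(y)$. Its value and first derivative at $\omega=0$ give

$$A_s(1,-1)=\frac{(1+4s^2)\sin^2x}{4\cosh\pi s},\qquad e^{\pm\pi s}A_s(\pm1,\pm1)=q_{\pm s},\qquad q_s=\frac{1-e^{-2sx}(\cos x+2s\sin x)}{1+e^{-2\pi s}}.$$

Hence

$$\Delta_s(x)=\frac1{\tau(x)^2}\left[(1+\gamma q_s)(1+\gamma q_{-s})-\frac{\gamma^2(1+4s^2)^2\sin^4x}{16\cosh^2\pi s}\right].\tag{30}$$

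The von Neumann entropy (2) is thus a single integral of elementary functions. For $\alpha=2$ we find

$$\lim_{\ell\to0}\left[S_2-S_2^0\right]=\frac12\log\frac{\big[1+\gamma\sin^4\frac x2\big]\big[1+\gamma\big(1-\cos^4\frac x2\big)\big]}{\big[1+\frac\gamma\pi(x-\sin x\cos x)\big]^2}.\tag{31}$$

This example allows an independent check. The reflection $x\to\pi-x$ maps the profile (29) to the one with parameter $-\gamma/(1+\gamma)$. Because the ground state is pure, $\Delta_s$ must be invariant under the combined substitution. Our derivation treats the two edges very differently and does not impose this symmetry. Equation (30) satisfies it, since $q_s(\pi-x)=1-q_{-s}(x)$.

## IV. Conclusion

We have obtained exact continuum formulas, for every smooth positive $K(x)$, for the field-theory entropies that Ref. [4] evaluated numerically. They require only the solution of a one-dimensional Sturm–Liouville problem.

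Our statements concern the free boson. Applying them to a spin chain or a gas still relies on the Luttinger liquid description and on the local non-universal terms tabulated as in Ref. [4]. We have not treated non-integer $\alpha$ for bulk intervals, profiles that vanish or diverge at an edge, or time-dependent profiles.

## Appendix A: Identities on the lattice

**Equation (10).** Take $\alpha$ non-integer. As a function of $\cosh\lambda$, the ratio $\coth(\alpha\lambda/2)/\sinh\lambda$ is meromorphic off $(-\infty,-1]$ and decays at infinity. Its poles are at $\lambda=2\pi ik/\alpha$ with $0\le k<\alpha/2$, and the cut is at $\lambda=2\pi s\pm i\pi$. Cauchy's formula gives

$$\frac\alpha2\coth\frac{\alpha\lambda}2=\frac12\coth\frac\lambda2+\sum_{0<k<\alpha/2}\frac{\sinh\lambda}{\cosh\lambda-\cos\frac{2\pi k}\alpha}-\int_0^\infty\frac{\alpha\sin\pi\alpha}{\cosh2\pi\alpha s-\cos\pi\alpha}\,\frac{\sinh\lambda\;ds}{\cosh\lambda+\cosh2\pi s}.$$

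Subtract $\coth(\lambda/2)$ times the $\lambda\to\infty$ limit of this identity, then integrate from $\lambda$ to $\infty$. The result is Eq. (10) for a single mode. Integer $\alpha$ follows by continuity.

**The ingredients of Eq. (22).** We have $\Phi=\frac\pi{2\ell}K^{1/2}\Omega^{-1}K^{1/2}$. Passing to $\frac12(\Phi+\Phi_a)$ multiplies the off-diagonal blocks of $\Omega^{-1}$ by $(1+e^{\mp2\pi ia})/2$. This changes its Schur complement on $I$ from $(\Omega_I)^{-1}$ to

$$\sin^2(\pi a)\,(\Omega^{-1})_I+\cos^2(\pi a)\,(\Omega_I)^{-1}.$$

For $s=i(a-\frac12)$, this matrix is $\sin\pi a$ times the Schur complement of $B_s$ on the component $f$. Consequently

$$\det\frac{1+\Phi^{-1}\Phi_a}2=D_s,\qquad\mathcal I_a=\frac{\zeta B_s^{-1}\zeta^\dagger}{\pi\sin\pi a},\qquad\zeta(f,g)=\langle K^{-1/2},f\rangle.\tag{A1}$$

The first identity holds for any $I$. For an edge interval it proves the vanishing of an additive constant that was checked numerically in Appendix D of Ref. [4].

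## Appendix B: The continuum limit

Constants $c,C>0$ are independent of $\ell$. We use standard properties of trace ideals [21]. We also use two facts about Sobolev spaces [22]: no nonzero element of $H^{\pm1/2}$ is supported at a point, and smooth pairs supported in the interior of $I$ are dense in $\mathcal H_I$.

**1. Convergence of $\Gamma$.** With $d_j=\log(K_{j+1}/K_j)$, the lattice operator is $\mathcal L=\mathcal L_0+V^{(\ell)}$, where $V^{(\ell)}$ is symmetric and tridiagonal:

$$V^{(\ell)}_{jj}=\frac{\tanh(d_{j-1}/2)-\tanh(d_j/2)}{\ell^2},\qquad V^{(\ell)}_{j,j+1}=\frac{1-1/\cosh(d_j/2)}{\ell^2}.$$

Identify the discrete sine modes with the first $M$ continuum modes. By Taylor expansion, $V^{(\ell)}$ is uniformly bounded and converges strongly to $V$. The eigenvalues $(2/\ell)\sin(n\ell/2)$ of $\Omega_0$ lie in $[2n/\pi,n]$ and tend to $n$. The discrete Poincaré inequality applied to Eq. (3) gives $\mathcal L\ge c$. It follows that $c\,\Omega_0\le\Omega\le C\Omega_0$.

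Let $R=(\mathcal L+\kappa^2)^{-1}$. Then $R_0-R=R_0WR_0$, where $W=V^{(\ell)}-V^{(\ell)}RV^{(\ell)}$ is uniformly bounded and converges strongly. Moreover,

$$\Omega^{-1}-\Omega_0^{-1}=-\frac2\pi\int_0^\infty R_0WR_0\,d\kappa,\qquad\Omega-\Omega_0=\frac2\pi\int_0^\infty\kappa^2R_0WR_0\,d\kappa.\tag{B1}$$

The operators $\Omega_0^{1/2}R_0$ and $\kappa\,\Omega_0^{-1/2}R_0$ converge in Hilbert–Schmidt norm. Their squared norms are at most $C\sum_n[n(n^2+\kappa^2)]^{-1}$, which is integrable in $\kappa$.

Embed the lattice pairs in $\mathcal H$ through the sine coefficients of $(\Omega_0^{-1/2}f,\Omega_0^{1/2}g)$. In these coordinates $\Gamma^0=1$, and $\sigma$ exchanges the two components. By Eq. (B1) and dominated convergence, $\Gamma-1$ converges in trace norm.

**2. Convergence of the subspaces.** Let $Q^{(\ell)}$ project onto the lattice pairs supported in $I$. Samples of a smooth compactly supported pair $\xi$ converge to $\xi$ in $\mathcal H$, because their sine coefficients converge and decay rapidly, uniformly in $\ell$.

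If $\xi$ is supported inside $I$, this gives $Q^{(\ell)}\xi\to\xi$. If it is supported outside $I$, locality of the form $\sigma$ gives $Q^{(\ell)}\sigma\xi\to0$. A vector orthogonal to all the latter $\sigma\xi$ is supported in $I$. The two families therefore span a dense set, and $Q^{(\ell)}$ converges strongly to the projector onto $\mathcal H_I$.

By Eq. (8), the inverses of the restrictions of $B_s^0$ and $B_s$ are uniformly bounded, so they also converge strongly. Since $B_s-B_s^0=\cosh(\pi s)(\Gamma-1)$, Eq. (15) follows. The limit is nonzero because $B_s$ is invertible. For a bulk interval, $\mathcal I_a$ converges as well: in Eq. (A1), replace $K^{-1/2}$ by a smooth compactly supported function equal to it on $I$.

**3. A bound at large $s$.** Take $I=[0,x]$ and $s\ge0$. We show that

$$|\log(D_s/D_s^0)|\le C(1+s)^3.\tag{B2}$$

The weight in Eq. (10) decays exponentially, so this bound justifies Eq. (14) for all $\alpha>0$.

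Split $\Omega=\Omega_{\rm d}+\Omega_{\rm o}$ into diagonal and off-diagonal blocks with respect to $I$ and its complement $\bar I$. Taking Schur complements in Eq. (9) gives

$$D_s=\det\big(\Omega_{\rm d}+i\sinh(\pi s)\,\Omega_{\rm o}\big)\big/\det\Omega.$$

After conjugation by $(\Omega_{\rm d}^0)^{-1/2}$, the homogeneous matrix in the numerator has Hermitian part $1$. Its inverse therefore has norm at most $1$. Step 1 bounds $|\log(\det\Omega/\det\Omega_0)|$ and the trace norm of the conjugated difference $\Omega_{\rm d}-\Omega^0_{\rm d}$. The inequality $|\det(1+X+X')|\le\det(1+|X|)\det(1+|X'|)$ then yields

$$\log(D_s/D_s^0)\le C+2\sum_k\log(1+Ce^{\pi s}t_k),\tag{B3}$$

where $t_1\ge t_2\ge\dots$ are the singular values of $(\Omega-\Omega_0)_{I\bar I}$.

By Eq. (B1), that block is an integral of $\kappa^2(R_0-R)_{I\bar I}$. The integrand has rank at most two, since $\mathcal L$ and $\mathcal L_0$ are tridiagonal. It is analytic for $|\arg\kappa|\le\pi/4$, with norm at most $C(1+|\kappa|)^{-2}$.

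Discard $\kappa\notin[2^{-q},2^q]$, and apply $q$-point Gauss quadrature on each remaining dyadic interval. This gives an approximation of rank at most $4q^2$ with error at most $Ce^{-cq}$. Hence $t_k\le Ce^{-c\sqrt k}$, and the right side of Eq. (B3) is at most $C(1+s)^3$. Exchanging $\Omega$ and $\Omega_0$ gives the opposite bound.

## Appendix C: The transformation operator

The homogeneous transform (16) can be written as

$$F(\omega)=\int_{-x}^xh(y)e^{i\omega y}dy,\qquad h(\pm y)=\frac12\Big[\int_y^\pi f\mp ig(y)\Big]\quad(y>0).$$

This identifies $\mathcal H_x$ with the functions $h\in H^{1/2}(\mathbb R)$ supported in $[-x,x]$. Because $x<\pi$, the squared norm $\pi^{-1}\sum_n|n||F(n)|^2$ is equivalent to $\int(1+|\omega|)|F|^2d\omega$.

**1. Convergence of Eq. (19).** Let $\Xi(\omega)=|e_\omega\rangle\langle e_\omega|$. Every $F$ is reproduced by convolution with a fixed Schwartz function, so $\|\Xi(\omega)\|_1\le C/(1+|\omega|)$.

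The Fourier transform of $\Xi$ is supported in $[-2x,2x]$. Thus $\Xi'$ and $\Xi''$ are convolutions of $\Xi$ with Schwartz functions, and obey the same bound. Since $t/(2\sin\frac t2)$ is smooth for $|t|<2\pi$, there is another such convolution $\tilde\Xi$ with

$$\Xi'(\omega)=\tilde\Xi(\omega+\tfrac12)-\tilde\Xi(\omega-\tfrac12).$$

By Eq. (6), in trace norm,

$$c_n\Xi(\pm\omega_n)-n\,\Xi(\pm n)=\pm\tfrac12\bar V\,\Xi'(\pm n)+O(n^{-2}).$$

The first term on the right telescopes. The sum over $n>N$ therefore converges and is $O(1/N)$.

**2. The determinant of $T^\dagger T$.** Write $T=1+k$. Let $\theta$ be a smooth cutoff equal to $1$ near $[0,x]$ and to $0$ near $\pi$. By Eq. (18), both $k\theta$ and its transpose map $L^2$ boundedly into $\mathcal H^1=H^1_0(0,\pi)$. Duality and interpolation show that $k\theta:\mathcal H^{-1/2}\to\mathcal H^{1/2}$ is bounded.

The inclusion $\mathcal H^{1/2}\subset\mathcal H^{-1/2}$ has singular values $1/n$, so $k$ is Hilbert–Schmidt on $\mathcal H_x$. It has no nonzero eigenvalue, because an eigenvector would lie in $L^2$, where $k$ is a Volterra operator. Hence $T$ is invertible, and its regularized determinant is $\det_2T=1$.

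Both $\tilde B_0-1$ and $T^\dagger\tilde B_0T-1=\Gamma-1$ are trace class. So are, therefore, $T^\dagger T-1$ and $k+k^\dagger$. The product rule for $\det_2$ [21] gives

$$\det(T^\dagger T)=|{\det}_2T|^2\,e^{{\rm Tr}(k+k^\dagger)}=e^{{\rm Tr}(k+k^\dagger)}.$$

Each component of $\mathcal H_x$ is related to $L^2(0,x)$ by a dense compact inclusion. It therefore has a basis that is orthogonal for both scalar products, and the diagonal entries of $k$ in this basis are the same for both. The trace can thus be computed in $L^2(0,x)$.

There $k$ plus its transpose has a symmetric Lipschitz kernel. It is trace class, and its trace is the integral over the diagonal [23], namely $\int_0^x\mathsf k(y,y)\,dy=U(x)/2$. Adding the two components,

$$\det(T^\dagger T)=e^{U(x)}.\tag{C1}$$

**3. Independence of the form.** Let $B$ be bounded, self-adjoint and invertible, with $T^\dagger BT-B$ trace class. We claim that

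$$\det(B^{-1}T^\dagger BT)=\det(T^\dagger T).\tag{C2}$$

This needs an argument, since $T$ itself need not have a Fredholm determinant.

In the polar decomposition $T=O|T|$, the operator $|T|-1$ is trace class and $O-1$ is compact. The left side of Eq. (C2) equals $\det(T^\dagger T)\,d(0)$, where

$$d(z)=\det\big[(B-z)^{-1}(O^\dagger BO-z)\big],\qquad\frac{d'(z)}{d(z)}={\rm Tr}\big[(B-z)^{-1}-O^\dagger(B-z)^{-1}O\big].$$

We now use a standard argument for traces of commutators. The unitary $O$ has an orthonormal eigenbasis, because $O-1$ is compact, and in that basis every diagonal entry in the trace vanishes. The resolvent set of $B$ is connected and $d(\infty)=1$, so $d(0)=1$.

Taking $B=\tilde B_s$ proves Eq. (20) for real $s$. Analyticity extends it to $|{\rm Im}\,s|<1/2$.

## Appendix D: The kernel of the homogeneous liquid

Inverting $B_s^0$ is a dual series problem of the type studied in Ref. [18], where such Legendre kernels appear at integer arguments. We give a direct proof for real arguments. By analyticity we may take $s$ real, and we write $\mathcal P=\mathcal P_s$.

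Let $\eta_n=e^{\pi s}$ for $n\ge0$ and $\eta_n=-e^{-\pi s}$ for $n<0$. Equation (21) states that $A_s(\cdot,\omega')\in\mathcal H_x$ and that

$$\sum_{n\in\mathbb Z}n\,\eta_n\,\overline{E(n)}\,A_s(n,\omega')=\overline{E(\omega')}\tag{D1}$$

whenever $E$ is the Fourier transform of a smooth function supported in $(-x,x)$.

The function $\mathcal P$ has exponential type $x$ and is $O(|\omega|^{-1/2})$ on the real axis. Thus $A_s(\cdot,\omega')$ has type at most $x$ and is $O(|\omega|^{-3/2})$. It belongs to $\mathcal H_x$ by the Paley–Wiener theorem.

On the cut, Eq. (23) gives $(Z_{x,s})_\pm=\pm e^{s(x\mp\pi)}e^{iy/2}w(y)$. Comparison with Eq. (11) shows that $e^{-sx}Z_{x,s}$ equals $\sum_{n\ge0}\mathcal P(n)z^n$ inside the circle and $-\sum_{n<0}\mathcal P(n)z^n$ outside. In particular $\mathcal P(0)=e^{-sx}$, and by symmetry $\mathcal P(-1)=e^{sx}$.

The combination $e^{\pi s}(Z_{x,s})_++e^{-\pi s}(Z_{x,s})_-$ vanishes on the cut. Therefore

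$$\sum_n\eta_n\overline{E(n)}\,\mathcal P(n)=0,\qquad\sum_n\eta_n\overline{E(n)}\,\mathcal P(n-1)=2\cosh(\pi s)\,e^{sx}\,\overline{E(0)}.\tag{D2}$$

The second identity is the first one applied to $E(\omega+1)$.

For $\omega'=0$, Eq. (D1) follows at once from Eq. (D2). Now let $\omega'\ne0$. If $E(\omega')=0$, apply Eq. (D2) to the test function $\omega E(\omega)/(\omega-\omega')$, which vanishes at $0$. This shows that the left side of Eq. (D1) is zero. For general $E$ the left side must then be $\varrho(\omega')\overline{E(\omega')}$, with $\varrho$ independent of $E$ and $\varrho(0)=1$.

Hence $A_s(\omega,\omega')=\varrho(\omega')G(\omega,\omega')$, where $G$ denotes the left side of Eq. (21). The kernel $A_s$ is symmetric. So is $G$, which is Hermitian and real because $B^0_s$ is invariant under $F\to\bar F$. Thus $\varrho(\omega)=1$ wherever $G(\omega,0)\neq0$. Since $G(\cdot,0)$ is a nonzero entire function, continuity gives $A_s=G$.

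## Appendix E: The interval in the bulk

By Eq. (A1) and Appendix B, every ingredient of Eq. (22) has a continuum limit. It remains to prove Eqs. (26) and (27).

**1. Reduction to edge intervals.** Let $\Sigma:\mathcal H_{x_1}\to\mathcal H_{x_2}$ be the operator defined by the form $\sigma$. A pair lies in $\ker\Sigma^\dagger$ exactly when it vanishes on $(0,x_1)$, so $\ker\Sigma^\dagger=\mathcal H_I$.

The operator $\Sigma$ is bounded below. Indeed, take a smooth cutoff $\theta$ equal to $1$ near $[0,x_1]$ and supported in $[0,x_2)$. For $\xi\in\mathcal H_{x_1}$, the vector $\xi'=\theta\sigma\xi\in\mathcal H_{x_2}$ satisfies $\sigma(\xi',\xi)=\|\xi\|^2$ and $\|\xi'\|\le C\|\xi\|$.

Thus $\mathcal H_{x_2}=\mathcal H_I\oplus{\rm ran}\,\Sigma$. Block elimination and Eq. (8) show that

$$\mathbb B_s=\begin{pmatrix}0&\Sigma^\dagger\\\Sigma&B_s\end{pmatrix}\quad\text{on }\mathcal H_{x_1}\oplus\mathcal H_{x_2}$$

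is invertible. The $22$ block of its inverse is the inverse of $B_s$ restricted to $\mathcal H_I$, extended by zero. Since $\mathbb B_s-\mathbb B_s^0$ has only a $22$ block, Eq. (15) equals $\det[(\mathbb B_s^0)^{-1}\mathbb B_s]$.

The mode expansion of $\mathbb B_s$ is Eq. (17), with $F$ replaced by the vector $(F_1,F_2)$ and $m_\pm$ by the matrices (25). Hence $\mathbb B_s=T^\dagger\tilde{\mathbb B}_sT$, with $T$ acting on both summands. Appendix C applies as before, and gives one factor (C1) for each summand.

This proves Eq. (26), once we know that $\mathsf A_s$ is the kernel of $(\pi\mathbb B_s^0)^{-1}$. The inversion formula for finite-rank perturbations then shows that $\hat{\mathsf A}_s$ is the kernel of $(\pi\tilde{\mathbb B}_s)^{-1}$.

**2. The homogeneous kernel.** Put $J_k=\sum_nnF_k(n)e^{-iny}$. Write $J_2=Y_+-Y_-$, where $Y_+$ contains the terms with $n>0$. Inverting $\pi\mathbb B_s^0$ on the source $(b_1e_{\omega'},b_2e_{\omega'})$ means solving

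$$Y_+-Y_-=b_1e^{-i\omega'y}\quad(|y|<x_1),\qquad J_1+e^{\pi s}Y_++e^{-\pi s}Y_-=b_2e^{-i\omega'y}\quad(|y|<x_2),$$

with each $J_k$ of zero mean and supported in $[-x_k,x_k]$.

The function $Z$ of Sec. II D vanishes at $0$ and $\infty$. It satisfies $Z_-=-e^{2\pi s}Z_+$ for $x_1<|y|<x_2$, and has no jump elsewhere. By the Plemelj formula, the functions $Y$, $J_1$ and $J_2$ given there solve these equations.

Their singularities are of order $|y\pm x_k|^{-1/2-|{\rm Im}\,s|}$ at worst. So $J_k\in L^p$ for some $p>1$, and its primitive belongs to $H^{1/2}$, as required. The condition $\int J_1=0$ does determine $C$, since otherwise $Y=Z$ would give a null vector of $\mathbb B_s^0$. This proves Eq. (24).

**3. The compactification integral.** Let $\varphi$ solve $\mathcal L\varphi=0$ with $\varphi(0)=1$ and $\varphi(\pi)=0$. Since $u(y,0)=[K(0)K(y)]^{-1/2}\int_0^yK$, comparing boundary values gives

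$$K^{-1/2}=K(0)^{-1/2}\Big[\varphi+\frac{r_0}\pi\,u(\cdot,0)\Big].$$

Green's identity gives $\langle\psi_n,\varphi\rangle=\psi_n'(0)/\omega_n^2$. For a smooth pair supported inside $I$, with transform (16), Parseval's formula then yields

$$\zeta(f,g)=\frac1{\pi\sqrt{K(0)}}\sum_{n\in\mathbb Z}r_nF(\omega_n).\tag{E1}$$

By the Paley–Wiener theorem and the invertibility of $T$, there is $g_1\in L^2(0,x_1)$ with

$$\frac{1-\beta(\omega)}{\omega^2}=\int_0^{x_1}g_1(y)\,u(y,\omega)\,dy.$$

Parseval's formula now gives $\sum_nr_n[1-\beta(\omega_n)]F(\omega_n)=\pi\int g_1f=0$, because the supports are disjoint. We may therefore insert $\beta(\omega_n)$ in Eq. (E1).

The resulting sum converges rapidly and extends $\zeta$ to a bounded functional on $\mathcal H_{x_2}$. Contracting it with the $22$ block of $\mathbb B_s^{-1}$, whose kernel in terms of $F$ is $\pi(\hat{\mathsf A}_s)_{22}$, turns Eq. (A1) into Eq. (27).
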